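\documentclass[a4paper,12pt]{article}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A Short Proof of the Spectral Strong Approximation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ab\'ert proved that if the relative spectral radius of a subgroup exceeds the
top of the spectrum of a probability measure preserving action, then a finitely
generated part of the subgroup acts with finitely many ergodic components, each
with spectral gap. We derive this from one estimate on orthonormal functions,
whose proof needs only the inequalities of Bessel and Cauchy--Schwarz. The
argument also bounds the essential spectrum of the subgroup explicitly.
\end{abstract}

\section{Introduction}

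Fix a group $\Gamma$ with a finite symmetric generating set $S$, and a
probability measure preserving (p.m.p.) right action of $\Gamma$ on a standard
Borel probability space $(X,\mu)$. All functions are real valued. We write
$L_0^2(X)$ for the orthogonal complement of the constants in $L^2(X)$, and
exclude the trivial case $L_0^2(X)=0$.

For $g\in\Gamma$ put $f^g(x)=f(xg)$. A probability measure $\lambda$ on $\Gamma$
has an \emph{averaging operator} and a \emph{top of the spectrum}, given by
\[
fM_\lambda=\sum_{g\in\Gamma}\lambda(g)f^g
\qquad\text{and}\qquad
\rho^+(\lambda)=\sup_{0\neq f\in L_0^2(X)}
\frac{\langle fM_\lambda,f\rangle}{\langle f,f\rangle}.
\]
The operator $M_\lambda$ is a contraction, and it is self-adjoint for symmetric
$\lambda$. A subgroup acts with \emph{spectral gap} on an invariant set
$Y\subseteq X$ if it has a finite subset $T$ such that, for some
$\varepsilon>0$,
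\[
\max_{h\in T}\|f^h-f\|^2\geq\varepsilon\|f\|^2\qquad(f\in L_0^2(Y)).
\]

Now let $H\leq\Gamma$, and let $\lambda$ be symmetric with support generating
$\Gamma$. The same formula defines $M_\lambda$ on $l^2(H\backslash\Gamma)$, and
the \emph{relative spectral radius} of $H$ is
\begin{equation}
\rho(\Gamma,H,\lambda)=\sup_{0\neq f\in l^2(H\backslash\Gamma)}
\frac{\langle fM_\lambda,f\rangle}{\langle f,f\rangle}
=\lim_{n\to\infty}\lambda^{*2n}(H)^{1/2n}.\tag{Ret}
\end{equation}
The second equality is the classical formula for the return probabilities of a
reversible random walk; see \cite{kesten} and \cite[Section 10]{woess}. The
uniform measure on $S$ is denoted by $\lambda_S$.

Our aim is a short proof of the following result of Ab\'ert
\cite[Theorem 1]{abert}.

\begin{theorem}\label{main}
Suppose that the subgroup $H\leq\Gamma$ satisfies
\[
\rho(\Gamma,H,\lambda_S)>\rho^+(\lambda_S).
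\]
Then $H$ contains a finitely generated subgroup $H'$ whose action on $(X,\mu)$
has finitely many ergodic components and has spectral gap on each of them.
\end{theorem}

The question goes back to Shalom \cite{shalom}, who treated normal subgroups.
Ab\'ert's proof begins by passing to a power $\lambda$ of the lazy random walk
with $\lambda(H)>\rho^+(\lambda)$, and conditioning $\lambda$ on $H$. We keep
this opening step. The main work in \cite{abert} comes after it. There one shows
that small sets expand under the conditioned measure, extends this to large sets
in each ergodic component by a Ramsey-type substitute for a lemma of Schmidt
\cite{schmidt}, and returns to the spectrum through Cheeger's inequality. One
could instead invoke the quasi-compactness theorem of Lotz \cite{lotz}, which
moves the work into ultrapowers and Banach lattices. See \cite[Section 2]{gluck}
for that theorem and its relation to the work of Miclo \cite{miclo}.

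We replace everything after the opening step by counting eigenvalues with the
following inequality. It yields the finiteness of the ergodic decomposition and
the spectral gap at the same time.

\begin{lemma}\label{core}
Let $\lambda$ be a probability measure on $\Gamma$, put $\rho=\rho^+(\lambda)$,
and let $f_1,\ldots,f_k\in L^2(X)$ be orthonormal. Then
\[
\sum_{g\in\Gamma}\lambda(g)
\left(\frac1k\sum_{i=1}^k\langle f_i^g,f_i\rangle\right)^2
\leq\rho+\frac{1-\rho}{k}.
\]
\end{lemma}

The terms on the left are nonnegative, so we may discard those with $g\notin H$.
If $H$ almost fixes all the $f_i$, the remaining terms add up to almost
$\lambda(H)$. When $\lambda(H)>\rho$, this bounds $k$.

Lemma \ref{core} is proved by testing $M_\lambda$ on the normalized tensor square
$F\otimes F/|F|$ of $F=(f_1,\ldots,f_k)$. This device comes from the spectral
theory of finite graphs. Building on Barak, Raghavendra and Steurer \cite{brs},
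it was used by Buhai, Hua, Steurer and V\'ari-Kakas \cite[Section 4]{bhsv} to
count the large negative eigenvalues of a graph, and by Anderson, Hopkins,
Rajaraman and Steurer \cite[Section 4]{ahrs} to count the large eigenvalues of a
signed adjacency matrix. Our lemma is a version of their argument for p.m.p.\
actions. What we add is the application to Theorem \ref{main}, and a use of
Bessel's inequality that gives $1/k$ where the estimate of \cite{bhsv} gives
$1/\sqrt{k}$.

For completeness we also deduce the profinite form of the theorem
\cite[Theorem 4]{abert}. A descending chain $(\Gamma_n)$ of finite index
subgroups has \emph{property $(\tau)$} in $\Gamma$ if the second largest
eigenvalues of the random walks on the Schreier graphs
$\Gamma_n\backslash\Gamma$ stay bounded away from $1$.

\begin{corollary}\label{profinite}
Let $(\Gamma_n)$ be such a chain, and let $r$ be the supremum of these
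eigenvalues for the $\lambda_S$-random walk. If $\rho(\Gamma,H,\lambda_S)>r$,
then for some finitely generated $H'\leq H$ the chain $(H'\cap\Gamma_n)$ has
property $(\tau)$ in $H'$, and the number of $H'$-orbits on
$\Gamma_n\backslash\Gamma$ is bounded. For normal $\Gamma_n$ this number is the
index $|\Gamma:H'\Gamma_n|$.
\end{corollary}

Section \ref{prelim} records two elementary formulas and the opening step. Lemma
\ref{core} and Theorem \ref{main} are proved in Section \ref{pmp}, and Corollary
\ref{profinite} in Section \ref{prof}. The only outside results used for Theorem
\ref{main} are (Ret) and the spectral theorem.

\section{Preliminaries}\label{prelim}

Let $\lambda$ be a probability measure on $\Gamma$ and put
$\rho=\rho^+(\lambda)\leq1$. The operator $M_\lambda$ fixes the constants and
preserves $L_0^2(X)$. Splitting $u\in L^2(X)$ into these two parts gives
\begin{equation}
\langle uM_\lambda,u\rangle\leq\rho\|u\|^2+(1-\rho)\left(\int u\,d\mu\right)^2.
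\tag{Top}
\end{equation}
Since $\|f^g\|=\|f\|$, expanding the squares gives
\begin{equation}
\sum_{g\in\Gamma}\lambda(g)\|f^g-f\|^2=2\langle f-fM_\lambda,f\rangle
\qquad(f\in L^2(X)).\tag{Dir}
\end{equation}

The next lemma is the step taken from \cite{abert}.

\begin{lemma}\label{lazy}
If $\rho(\Gamma,H,\lambda_S)>\rho^+(\lambda_S)$, then some finitely supported
symmetric probability measure $\lambda$ on $\Gamma$ satisfies
$\lambda(H)>\rho^+(\lambda)\geq0$.
\end{lemma}

\noindent\textbf{Proof.} Put $\nu=(\lambda_S+\delta_e)/2$. We have
$M_\nu=(M_{\lambda_S}+I)/2$ both on $L_0^2(X)$ and on $l^2(H\backslash\Gamma)$,
so $\rho(\Gamma,H,\nu)>\rho^+(\nu)$. As $M_\nu$ is positive semidefinite,
$\rho^+(\nu)\geq0$ and $\rho^+(\nu^{*n})=\rho^+(\nu)^n$. By (Ret), a large even
$n$ satisfies $\nu^{*n}(H)>\rho^+(\nu)^n$. Take $\lambda=\nu^{*n}$. $\square$

\section{Measure preserving actions}\label{pmp}

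We first prove the inequality and then apply it to a spectral subspace of the
conditioned walk.\bigskip

\noindent\textbf{Proof of Lemma \ref{core}.} Define
\[
w=\Big(\sum_i f_i^2\Big)^{1/2}
\qquad\text{and}\qquad
u_{ij}=\frac{f_if_j}{w}\quad(1\leq i,j\leq k),
\]
with the convention $0/0=0$ throughout. Since $\sum_{i,j}u_{ij}^2=w^2$, we have
$\sum_{i,j}\|u_{ij}\|^2=\|w\|^2=k$. By Bessel's inequality for the orthonormal
system $(f_i)$,
\[
\sum_{i,j}\left(\int u_{ij}\,d\mu\right)^2
=\sum_j\sum_i\langle f_i,f_j/w\rangle^2
\leq\sum_j\|f_j/w\|^2\leq1.
\]
Summing (Top) over the functions $u_{ij}$ therefore gives
\begin{equation}
\sum_{g\in\Gamma}\lambda(g)\sum_{i,j}\langle u_{ij}^g,u_{ij}\rangle
\leq\rho k+1-\rho.\tag{Sum}
\end{equation}

Fix $g$ and put $p=\sum_i f_i^gf_i$. Then $p$ vanishes wherever $w^gw$ does, and
$\sum_{i,j}u_{ij}^gu_{ij}=p^2/(w^gw)$. Using Cauchy--Schwarz and
$\int w^gw\,d\mu\leq\|w\|^2=k$, we get
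\[
\Big(\sum_i\langle f_i^g,f_i\rangle\Big)^2
=\left(\int p\,d\mu\right)^2
\leq\int w^gw\,d\mu\int\frac{p^2}{w^gw}\,d\mu
\leq k\sum_{i,j}\langle u_{ij}^g,u_{ij}\rangle.
\]
Average over $g$ with respect to $\lambda$, apply (Sum), and divide by $k^2$.
$\square$\bigskip

\noindent\textbf{Proof of Theorem \ref{main}.} Take $\lambda$ from Lemma
\ref{lazy}, and put $\kappa=\lambda(H)$ and $\rho=\rho^+(\lambda)$, so that
$0\leq\rho<\kappa$. Let $\lambda_1=\kappa^{-1}\lambda|_H$. This is a symmetric
probability measure with finite support $T\subseteq H$. Let $H'$ be the subgroup
generated by $T$, and let $Q=M_{\lambda_1}$, a self-adjoint contraction of
$L^2(X)$.

Fix $\theta$ with $\sqrt{\rho/\kappa}<\theta<1$, and let $V$ be the spectral
subspace of $Q$ for the interval $[\theta,1]$. Let $f_1,\ldots,f_k\in V$ be
orthonormal and put $c(g)=\frac1k\sum_i\langle f_i^g,f_i\rangle$. Then
\[
\sum_g\lambda_1(g)c(g)=\frac1k\sum_i\langle f_iQ,f_i\rangle\geq\theta.
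\]
Applying in turn Cauchy--Schwarz, the bound $\kappa\lambda_1\leq\lambda$ and
Lemma \ref{core}, we obtain
\[
\kappa\theta^2\leq\kappa\sum_g\lambda_1(g)c(g)^2
\leq\sum_g\lambda(g)c(g)^2\leq\rho+\frac{1-\rho}{k}.
\]
Hence
\begin{equation}
\dim V\leq\frac{1-\rho}{\kappa\theta^2-\rho}<\infty.\tag{Dim}
\end{equation}
So the spectrum of $Q$ in $[\theta,1]$ consists of finitely many eigenvalues of
finite multiplicity. In particular, $W=\ker(I-Q)$ is finite dimensional, and
there is $\varepsilon>0$ with
\begin{equation}
\langle fQ,f\rangle\leq(1-\varepsilon)\|f\|^2\qquad(f\perp W).\tag{Gap}
\end{equation}

By (Dir) for $\lambda_1$, the space $W$ consists of the $H'$-invariant functions.
A partition of $X$ into $H'$-invariant sets of positive measure thus has at most
$\dim W$ parts. Choose such a partition $X_1,\ldots,X_m$ with $m$ maximal. Then
$H'$ is ergodic on each $X_i$. Every $f\in L_0^2(X_i)$, extended by zero, is
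therefore orthogonal to $W$, and (Dir) and (Gap) give
$\max_{h\in T}\|f^h-f\|^2\geq2\varepsilon\|f\|^2$. That is, $H'$ has spectral gap
on $X_i$. $\square$\bigskip

\noindent\textbf{Remark.} The generating set $T$ is the one found in
\cite{abert}, and letting $\theta\to1$ in (Dim) recovers the bound
$m\leq(1-\rho)/(\kappa-\rho)$ obtained there. In addition, (Dim) shows that $Q$
has no essential spectrum above $\sqrt{\rho/\kappa}$. As in \cite{abert}, no
explicit value of $\varepsilon$ is claimed.\bigskip

\noindent\textbf{Remark.} Ab\'ert notes that in Theorem \ref{main} the top of the
spectrum may be taken on the orthogonal complement of any finite dimensional
$M_{\lambda_S}$-invariant subspace. Our proof covers this as well. If
$e_1,\ldots,e_d$ is an orthonormal basis of that subspace, then
$(\int u\,d\mu)^2$ in (Top) becomes $\sum_l\langle u,e_l\rangle^2$. Bessel's
inequality, applied to $f_je_l/w$, gives
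$\sum_{i,j}\langle u_{ij},e_l\rangle^2\leq1$ for each $l$. The only effect is
that $1-\rho$ is multiplied by $d$ in Lemma \ref{core} and in (Dim).

\section{Profinite actions}\label{prof}

\noindent\textbf{Proof of Corollary \ref{profinite}.} Let $X$ be the inverse
limit of the sets $\Gamma_n\backslash\Gamma$, with the limit of the uniform
measures. The spaces $L^2(\Gamma_n\backslash\Gamma)$ form an increasing sequence
of $\Gamma$-invariant subspaces of $L^2(X)$ with dense union, so
$\rho^+(\lambda_S)=r$. Take $H'$, $Q$, $W$ and $\varepsilon$ from the proof of
Theorem \ref{main}.

The indicator functions of the $H'$-orbits on $\Gamma_n\backslash\Gamma$ are
linearly independent elements of $W$, so there are at most $\dim W$ orbits. An
eigenfunction of $Q$ on one orbit that has zero sum has eigenvalue different from
$1$. Its extension by zero is thus orthogonal to $W$, and by (Gap) the eigenvalue
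is at most $1-\varepsilon$. The orbit of the trivial coset is
$(H'\cap\Gamma_n)\backslash H'$. Since property $(\tau)$ does not depend on the
choice of generators or their weights, $(H'\cap\Gamma_n)$ has property $(\tau)$
in $H'$. When $\Gamma_n$ is normal, the orbits correspond to the cosets of
$H'\Gamma_n$. $\square$

\end{document}
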